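\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Orb}{Orb}
\newcommand{\ICT}{\mathrm{ICT}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Non-Borel Families of $\omega$-Limit Sets in Generic Smooth Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In hyperbolic systems the $\omega$-limit sets are exactly the internally chain transitive sets, and for a $C^1$-generic diffeomorphism they are known to be dense among such sets. We show that for generic diffeomorphisms no Borel condition can in general characterize them. Every closed manifold of dimension at least three carries an open set of diffeomorphisms whose generic member has a complete analytic family of $\omega$-limit sets. Indeed every analytic set is realized, along an arc of internally chain transitive sets, inside a quasi-attractor which is not itself the $\omega$-limit set of any point. The main tool is a closing lemma which turns a heteroclinic arc into a periodic ball of the same length, with a prescribed return map.
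\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The long-term behaviour of a point $x$ under a continuous self-map $f$ of a compact metric space $X$ is recorded by its \emph{$\w$-limit set} $\w(x,f)$, the set of accumulation points of the sequence $(f^n(x))_{n\ge0}$. A basic problem is to recognize these sets without producing the point $x$. Write $\w_f$ for the family of all of them, regarded as a subset of the space $2^X$ of nonempty compact sets with the Hausdorff metric. For maps of the interval, Blokh, Bruckner, Humke and Sm\'\i tal \cite{BBHS} solved the problem and showed that $\w_f$ is closed.

In general $\w_f$ is contained in the compact family $\ICT_f$ of \emph{internally chain transitive} sets \cite{HSZ}. Bowen \cite{Bowen} proved the converse for the basic sets of Axiom~A diffeomorphisms. Barwell, Good, Oprocha and Raines \cite{BGOR} extended it to topologically hyperbolic maps and to maps with limit shadowing. Shadowing alone gives $\overline{\w_f}=\ICT_f$ \cite{MR}, and Good and Meddaugh \cite{GM} showed that $\w_f=\ICT_f$ is equivalent to orbital limit shadowing.

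For typical smooth systems, the strongest result is due to Crovisier \cite{Cro}: if $f$ is a $C^1$-generic diffeomorphism of a closed manifold, every internally chain transitive set is a Hausdorff limit of periodic orbits. Thus $\overline{\w_f}=\ICT_f$ generically, with no hyperbolicity at all. One would like to remove the closure or, failing that, to find the further condition which singles out the $\w$-limit sets. Our main theorem shows that neither is possible. Recall that a \emph{quasi-attractor} is an internally chain transitive intersection of attractors, and that a set is \emph{analytic} if it is a continuous image of a Borel set.

\begin{thm}\label{thm:main}
Let $M$ be a closed manifold of dimension at least $3$. There are a nonempty open set $\mathcal U\subseteq\Diff^1(M)$ and a residual set $\mathcal R\subseteq\mathcal U$ with the following property. For every $f\in\mathcal R$ and every analytic set $S\subseteq[0,1]$ containing $0$, there are a quasi-attractor $C$ of $f$ and a continuous injection $s\mapsto A_s$ of $[0,1]$ into $\ICT_f$ such that:
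\begin{enumerate}
\item each $A_s$ is a proper subset of $C$, the set $A_0$ is an adding machine, and for $s>0$ the set $A_s$ is the union of $A_0$ and one orbit;
\item the $\w$-limit sets of $f$ which meet $C$ are precisely the sets $A_s$ with $s\in S$.
\end{enumerate}
If $\dim M=3$, then $C$ is also a quasi-attractor of $f^{-1}$.
\end{thm}

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Since $\w_f$ is always analytic, the first part of the following corollary says that it is as complicated as it could be.

\begin{col}\label{cor:main}
For every $f\in\mathcal R$:
\begin{enumerate}
\item $\w_f$ is a complete analytic subset of $2^M$, and so is not Borel;
\item $f$ has a quasi-attractor which is not the $\w$-limit set of any point of $M$, and in particular is not transitive;
\item $f$ does not have orbital limit shadowing.
\end{enumerate}
\end{col}

By (1), no condition on compact sets which defines a Borel subset of $2^M$ characterizes the $\w$-limit sets of $f$, even if the condition is allowed to depend on $f$. The set $\mathcal U$ is not an artificial one: in dimension three it contains every diffeomorphism with universal dynamics in the sense of Bonatti and D\'\i az \cite{BD02} (Remark \ref{rem:universal}). On surfaces, the recently announced density of Axiom~A without cycles \cite{Shi} would give $\w_f=\ICT_f$ generically, so that our bound on the dimension would be sharp. We make no use of that announcement.

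\medskip

The closest earlier results concern aperiodic chain recurrence classes. Bonatti and D\'\i az \cite{BD02} found locally generic aperiodic quasi-attractors; these are adding machines, and so are $\w$-limit sets. Bonatti and Shinohara \cite{BS} found locally generic aperiodic classes which are not transitive. Their classes are of saddle type, and non-transitivity does not by itself prevent a class from being the $\w$-limit set of a point outside it.

We borrow blenders from \cite{BD96}, and the idea of a configuration which reproduces itself inside periodic balls from \cite{BD02,BCDG}. Writing an arbitrary return map as a composition of rescaled H\'enon-like maps is an idea of Turaev \cite{Tur}. The new ingredient is that our periodic balls are not small. They follow a heteroclinic arc along its whole length, exactly once per period. Nesting them leaves an adding machine with an arc attached, whose returns can be programmed.

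Section \ref{sec:prelim} collects definitions and two elementary lemmas. In Section \ref{sec:arcs} we construct the configuration that is to be reproduced, and in Section \ref{sec:closing} we prove the closing lemma. In Section \ref{sec:proof} we prove Theorem \ref{thm:main}, and finish with an example and some remarks.

\section{Analytic Sets, Attractors and Perturbations}\label{sec:prelim}

Let $f$ be a homeomorphism of a compact metric space, and write $\Orb(x)$ for the full orbit of $x$. A nonempty compact invariant set $A$ is \emph{internally chain transitive} if, for all $x,y\in A$ and $\eps>0$, there are $x=x_0,\dots,x_n=y$ in $A$ with $n\geq1$ and $d(f(x_i),x_{i+1})<\eps$. This is so whenever $A$ contains only one minimal set, because the forward orbit of $x$ and the backward orbit of $y$ both accumulate on all of that set.

An \emph{attractor} is a set $\bigcap_{j\ge0}f^j(R)$, where $R$ is compact, $f(R)\subseteq R$ and $f^n(R)\subseteq\Int R$ for some $n\geq 1$. A quasi-attractor has a basis of forward invariant neighbourhoods, so it contains every $\w$-limit set which meets it.

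The map $x\mapsto\w(x,f)$ is obtained from the continuous maps $x\mapsto\{f^i(x):m\le i\le n\}$ by two pointwise limits. It is therefore Borel, and $\w_f$ is analytic. For analytic sets and completeness we refer to \cite{Kec}.

Throughout, $I=[0,1]$, $J=[-1,2]$ and $Q=I^3$. Fix a countable uniformly dense subset $\mathcal F$ of the set of continuous functions $I\to[0,1/3]$ which vanish on $[0,1/2]$. The next lemma goes back to Sierpi\'nski.

\begin{lem}\label{lem:baire}
If $S\subseteq I$ is analytic and $0\in S$, there are $\varphi_1,\varphi_2,\ldots\in\mathcal F$ converging pointwise to a function $\psi$ with $\psi(I)=\{s/3:s\in S\}$.
\end{lem}
\begin{proof}
Cut $[3/4,1)$ into a sequence of consecutive intervals of the form $[a,b)$, each half as long as the previous one, and repeat this in each piece. We obtain a right-continuous bijection $[3/4,1)\to\N^\N$. Compose it with a continuous map of $\N^\N$ onto $\{s/3:s\in S\}$, and extend by $0$ to a right-continuous function $\psi$ on $\R$. The averages of $\psi$ over $[t,t+1/(n+4)]$ are continuous in $t$, vanish for $t\le1/2$, and converge to $\psi(t)$. Choose $\varphi_n\in\mathcal F$ within $1/n$ of the $n$th average.
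\end{proof}

Let $\mathcal G$ be the group of smooth diffeomorphisms of $Q$ which are isotopic to the identity by an isotopy with compact support in $\Int Q$.

\begin{lem}\label{lem:factor}
Every $E\in\mathcal G$ is a composition of elements of $\mathcal G$ each of which changes only one coordinate.
\end{lem}
\begin{proof}
Subdividing an isotopy, we may assume that $E=(E_1,E_2,E_3)$ is $C^1$-close to the identity. Then $u\mapsto(E_1(u),u_2,u_3)$ and $u\mapsto(E_1(u),E_2(u),u_3)$ belong to $\mathcal G$. In the list formed by the identity, these two maps and $E$, each term is obtained from the previous one by changing one coordinate.
\end{proof}

Perturbations are always small in the $C^1$ topology. We use Franks' lemma \cite{Fra} in the following form: the germ of a smooth embedding at a point can be replaced by any smooth germ with the same value and a nearby derivative, by a perturbation supported in an arbitrarily small ball about the point. We also use the disc theorem \cite{Pal}: orientation-preserving smooth embeddings of finitely many disjoint closed balls of $\Int Q$ into $\Int Q$, with disjoint images, extend to an element of $\mathcal G$.

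\section{Heteroclinic Arcs and Blenders}\label{sec:arcs}

In this section and the next, $B\subseteq\R^3$ is a smooth closed ball and $F\colon B\to\Int B$ is an orientation-preserving $C^1$ embedding.

\begin{defn}\label{def:cycle}
A \emph{cycle} of $F$ is a quadruple $(p,q,\beta,w)$ as follows.
\begin{enumerate}
\item $p$ is a fixed point with two non-real eigenvalues of modulus $\lambda<1$ and an eigenvalue $\sigma>1$, and $q$ is a fixed point with two non-real eigenvalues of modulus $\mu>1$ and an eigenvalue $\nu\in(0,1)$. Moreover $\lambda^2\sigma<1<\mu^2\nu$.
\item $\beta\colon J\to W^u(q)\cap W^s(p)$ is an embedded arc along which these two surfaces are transverse, and the arcs $F^j\beta(J)$, $j\in\Z$, are pairwise disjoint.
\item $w\in W^u(p)\cap W^s(q)$.
\end{enumerate}
The cycle is \emph{regular} if $\beta$ is smooth, $F$ is smooth near $F(B)$ and affine near $p$ and $q$, the arguments of the non-real eigenvalues are rational multiples of $\pi$, and
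\begin{equation}\label{eq:res}
(\lambda^2\sigma)^a(\mu^2\nu)^b=1
\end{equation}
for some positive integers $a,b$.
\end{defn}

The point $w$ does not persist under perturbation, but a blender allows us to restore it. We write $x_1$ for the first coordinate of $x\in\R^3$.

\begin{lem}\label{lem:model}
Let $\varphi\in\mathcal F$, $\eta>0$ and $O=\{x\in\R^3:x_1<\eta\}$. There are $E\in\mathcal G$, smooth closed balls $B\subseteq\Int B^+$ and $B^+\subseteq\Int Q$, and an open neighbourhood $\mathcal N$ of $E|_{B^+}$ among $C^1$ embeddings $B^+\to\Int Q$, with the following properties. Each $t\in I$ is within $\eta$ of $x_1$ for some $x\in B$, and for every $F\in\mathcal N$:
\begin{enumerate}
\item $F(B)\subseteq\Int B$ and $B^+\subseteq\Int F(B^+)$;
\item after an arbitrarily small perturbation supported in $\Int B$, the map $F|_B$ has a regular cycle such that $p$, $q$, $\Orb(w)$ and $F^j\beta(J)$ for $j\ne0,1$ lie in $O$, and
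\[
|\beta(t)_1-t|<\eta,\qquad |(F\beta(t))_1-\varphi(t)|<\eta\qquad(t\in I).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Choose disjoint smooth embedded arcs $\beta,\tilde\beta$ in $\Int Q$, defined on an interval slightly larger than $J$, whose first coordinates on $I$ are within $\eta/2$ of $t$ and of $\varphi(t)$. Away from them, choose three small disjoint balls in $O\cap\Int Q$. Give each its own rescaled affine coordinates, in which it contains $[-3,3]^3$. We define $E$ first on finitely many pieces.

Write $(v,z)\in\R^2\times\R$ for the coordinates in the first two balls, with origins $p$ and $q$. Let $P$ and $P'$ be the cylinders $\{|v|\le1,|z|\le1\}$ there, and let $\varrho$ be the rotation by a right angle. Put $E(v,z)=(\varrho v/2,2z)$ on $P$ and $E(v,z)=(2\varrho v,z/2)$ on $P'$. In the third ball, on $V_\pm=\{(x,y,z)\in[-1,1]^3:|z\mp\frac12|\le\frac18\}$, put
\[
E(x,y,z)=\big(\tfrac{x}{10}\pm\tfrac12,\ \tfrac{3y}2\mp\tfrac38,\ 10z\mp5\big).
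\]
Next define $E$, preserving orientation, on five further balls.
\begin{itemize}
\item $N_1$ is a small ball about a point of the $z$-axis in $E(P)\setminus P$. It is mapped to a thin neighbourhood of the segment $\{x=y=0,|z|\le2\}$ in the third ball, with part of the axis going onto this segment.
\item $N_2$ is a thin neighbourhood of the segment $\{|x|\le2,y=\frac14,z=0\}$. It is mapped to a small ball in $P'\setminus E(P')$, with the segment going into the $z$-axis.
\item $N_3$ is a small ball about a point of the plane $z=0$ in $E(P')\setminus P'$, and $N_4,N_5$ are thin neighbourhoods of $\beta,\tilde\beta$. We map $N_3$ onto $N_4$, then $N_4$ onto $N_5$ with $E\beta=\tilde\beta$, and $N_5$ onto a small ball in $P\setminus E(P)$. We do so in such a way that the image of the plane of $q$ and the preimage of the plane of $p$ cross transversally along $\beta$.
\end{itemize}
The pieces are disjoint, and so are their images. Hence $E$, defined by the same formulas on slightly larger balls, extends to an element of $\mathcal G$. Let $B$ be a ball whose interior contains its support, and let $B^+$ be slightly larger. Composing $E$ with a push inwards near $\partial B$ and a push outwards near $\partial B^+$, we obtain (1).

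For $F$ near $E$, the points $p,q$ and the arc $\beta$ persist. The iterates $F^j\beta(J)$ lie in $P'$ for $j\le-2$, in $N_3,N_4,N_5$ for $j=-1,0,1$, and in $P$ for $j\ge2$. So all the requirements on $p,q,\beta$ hold, apart from regularity. That is achieved by smoothing and by Franks' lemma at $p$ and $q$. It remains to create $w$.

Call a curve in $[-1,1]^3$ \emph{vertical} if it is a graph over $z\in[-1,1]$ of slope at most $1/100$ lying in $\{|y|\le\frac12\}$. Call it \emph{horizontal} if it is such a graph over $x\in[-1,1]$ lying in $\{|y|\le\frac9{10}\}$. The following hold for $E$ with room to spare, and so for all $F$ near $E$.
\begin{enumerate}
\item[(a)] If $\ell$ is vertical, then one of $F(\ell\cap V_\pm)$ contains a vertical curve. (Choose the sign of $y$ at the point of $\ell$ where $z=0$.)
\item[(b)] The preimage of a horizontal curve contains a horizontal curve in each of $V_\pm$.
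\item[(c)] For two points in the same set $V_\pm$, the property that their difference lies in a fixed narrow cone about the $(y,z)$-plane is preserved by $F$. The $(y,z)$-component of such a difference is stretched by a factor at least $1.4$.
\end{enumerate}
Now $W^u(p)$ contains a vertical curve in $F(N_1)$. By (a), some point $u$ of this curve has its forward orbit in $V_+\cup V_-$. Also $W^s(q)$ contains a horizontal curve in $N_2$. Using (b), pull it back along the first $n$ steps of the itinerary of $u$, and let $u_n$ be the point of the resulting curve with the same $x$-coordinate as $u$. By (c), $u_n\to u$.

For large $n$, a smooth perturbation in $N_1$ sends $F^{-1}(u)$ to $u_n$. The earlier iterates of $F^{-1}(u)$, the forward orbit of $u_n$ and the orbit of $\beta$ all avoid $N_1$. So $w=u_n$ completes the cycle, and its orbit lies in $O$.
\end{proof}

\section{Closing a Heteroclinic Arc}\label{sec:closing}

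Given a cycle, put
\[
Y_0=\{p,q\}\cup\Orb(w)\cup\Orb(\beta(0)),\qquad Y=Y_0\cup\bigcup_{j\in\Z}F^j\beta(J).
\]
Both sets are compact. The aim of this section is the following closing lemma.

\begin{prop}\label{prop:closing}
Let $(p,q,\beta,w)$ be a regular cycle of $F$, let $E\in\mathcal G$ and let $\delta>0$. There are an embedding $G$, which is $\delta$-close to $F$ and equal to $F$ outside a compact subset of $\Int B$, a smooth embedding $\Xi\colon Q\to\Int B$, and integers $1\le N<k/4$ such that $G^k\Xi=\Xi E$, the sets $G^j\Xi(Q)$ with $0\le j<k$ are pairwise disjoint, and:
\begin{enumerate}
\item $|G^j\Xi(u)-F^j\beta(u_1)|<\delta$ for $u\in Q$ and $|j|\le N$;
\item for $N<j<k-N$, the set $G^j\Xi(Q)$ lies in the $\delta$-ball about a point of $Y_0$.
\end{enumerate}
\end{prop}

We need two lemmas. The first straightens the arc. Here we identify $J$ with $J\times\{(0,0)\}\subseteq\R^3$, and we call $\{z=0\}$ the \emph{plane} and $\{v=0\}$ the \emph{axis}.

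\begin{lem}\label{lem:straight}
Let $L(v,z)=(Av,\sigma z)$, where $A$ is a similarity of $\R^2$ of ratio $\lambda<1<\sigma$. Let $e_1,e_2$ be a basis of the plane and let $e_3$ span the axis. Let $\Phi$ be a smooth embedding of a neighbourhood of $J$ which maps the plane into itself, and suppose that the arcs $L^j\Phi(J)$, $j\ge0$, are pairwise disjoint. Then there is an affine map
\[
\Phi'(t,y,z)=v_0+c_1te_1+c_2ye_2+c_3ze_3,
\]
with $v_0$ in the plane and all $c_i\neq0$, and for large $n$ there are smooth maps $L_n$, converging to $L$ in the $C^1$ topology, such that $L_n^n\Phi=L^n\Phi'$ near $J$.

The maps $L_n$ preserve the plane, and the arcs $L_n^j\Phi(J)$ remain disjoint. The perturbation can be given compact support, disjoint from the axis, in any prescribed neighbourhood of $\{0\}\cup\bigcup_{j\ge0}L^j\Phi(J)$.
\end{lem}
\begin{proof}
Choose a thin neighbourhood $W=W_0\times(-\rho,\rho)$ of $\Phi(J)$ such that the sets $A^jW_0$ are pairwise disjoint and $0\notin\overline{W_0}$. Restrict $\Phi$ to a thin convex neighbourhood of $J$. By precomposing with homotheties we can deform $\Phi$, within $W$, to an embedding with tiny image. We then deform it linearly to its affine part, and finally through affine maps to a map $\Phi'$ of the required form; the signs of the $c_i$ are dictated by orientations. Every embedding in this isotopy respects the plane. By the isotopy extension theorem there is therefore a smooth isotopy $\theta_s$, supported in $W$ and preserving the plane, with $\theta_0=\mathrm{id}$ and $\theta_1\Phi=\Phi'$ near $J$.

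For $0\le j<n$ the map $\theta=\theta_{(j+1)/n}\theta_{j/n}^{-1}$ is $O(1/n)$-close to the identity in the $C^2$ topology. Put $\tau=(\lambda/\sigma)^j\le1$. Then $L^j=S\Lambda^{-1}$, where $S(v,z)=(A^jv,\lambda^jz)$ is a similarity and $\Lambda(v,z)=(v,\tau z)$. Writing $\theta=(\theta^v,\theta^z)$, we have
\[
\Lambda^{-1}\theta\Lambda(v,z)=\big(\theta^v(v,\tau z),\ \tau^{-1}\theta^z(v,\tau z)\big).
\]
As $\theta^z(v,0)=0$, this map is $O(1/n)$-close to the identity in the $C^1$ topology on $\{|z|\le\rho\}$, uniformly in $\tau$. Multiply its displacement by a fixed bump function of $z$, supported in $(-\rho,\rho)$ and equal to $1$ near $0$, and conjugate by $S$. The result is a diffeomorphism $\vartheta_j$ which is $O(1/n)$-close to the identity, is supported in $S(W)$, and equals $L^j\theta L^{-j}$ near the plane.

These supports are disjoint. Hence $L_n=L\vartheta_{n-1}\cdots\vartheta_0$ is $O(1/n)$-close to $L$, and $L_n^n=L^n\theta_1$ near $W_0\times\{0\}$. The $j$th iterate of the arc stays in $A^jW_0$, and the remaining assertions follow by taking $W$ thin.
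\end{proof}

The second lemma provides a H\'enon-like map with a periodic box whose first coordinate is large only once per period.

\begin{lem}\label{lem:henon}
Let $E\in\mathcal G$, $\kappa>0$ and $\delta_0\in(0,1)$. There are an integer $T\ge6$, pairwise disjoint nondegenerate closed intervals $I_i$ $(i\in\Z/T\Z)$ with $I_0=I$ and $I_i\subseteq(-\delta_0,0)$ for $i\ne0$, and a smooth function $H\colon\R^3\to\R$, with the following properties. We have $\partial_3H>0$, and $H(x)=x_3$ outside a compact subset of $\Int J\times\R^2$. The map
\[
\Gamma(x)=(x_2,H(x),\kappa x_1)
\]
sends each box $X_i=I_i\times I_{i+1}\times\kappa I_{i-1}$ onto $X_{i+1}$. Finally $\Gamma^T\alpha_0=\alpha_0E$, where $\alpha_i\colon Q\to X_i$ is affine and increasing in each coordinate.
\end{lem}
\begin{proof}
Let $\Sigma(u)=(u_2,u_3,u_1)$. If $\Theta$ changes only the third coordinate, then $\Sigma^{-i}\Theta\Sigma^i$ changes the third, first or second, according to the residue of $i$ modulo $3$. By Lemma \ref{lem:factor}, inserting identities where necessary, we can thus write $E=\Sigma\Theta_{T-1}\cdots\Sigma\Theta_0$, where $T\geq6$ is divisible by $3$ and each $\Theta_i\in\mathcal G$ changes only the third coordinate.

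Choose the intervals, and define $\Gamma=\alpha_{i+1}\Sigma\Theta_i\alpha_i^{-1}$ on $X_i$. This has the required form, with $\partial_3H>0$. As $\Theta_i$ is the identity near $\partial Q$, the function $H|_{X_i}$ extends to a function on $\R^3$ with $\partial_3H>0$ which equals $x_3$ for large $|x_3|$. The rectangles $I_i\times I_{i+1}$ are disjoint. So we can glue these extensions to the function $x_3$, by convex combinations whose coefficients depend only on $(x_1,x_2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closing}]
Use affine coordinates near $p$ and $q$ in which $F$ is $L_p(v,z)=(A_pv,\sigma z)$ and $L_q(v,z)=(A_qv,\nu z)$, with $A_p,A_q$ similarities. Fix $r$ with $A_p^r=\lambda^r\mathrm{Id}$ and $A_q^r=\mu^r\mathrm{Id}$.

In Steps 1 and 2 we perturb $F$, keeping its name. These perturbations preserve the orbit of $w$, and alter the orbit of $\beta$ only while it is in arbitrarily small neighbourhoods of $p$ and $q$. It therefore suffices to prove the proposition for the new map.

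\emph{Step 1: the transition along $w$.} Take points $w^-$ and $w^+=F^\ell(w^-)$ of $\Orb(w)$ on the axes of $p$ and $q$, and let $\mathsf M$ be the derivative of $F^\ell$ at $w^-$. By Franks' lemma we may assume that $\mathsf M$ does not send the axis of $p$ to the axis of $q$.

If $\mathsf S$ is a shear $(v,z)\mapsto(v,z+\xi(v))$ with $\xi$ linear, then $L_p^{-j}\mathsf SL_p^j$ and $L_q^j\mathsf SL_q^{-j}$ tend to the identity as $j\to\infty$. So, applying Franks' lemma far along the orbit of $w$, we can in effect compose $\mathsf M$ on either side with any such shear. A shear at $q$ makes $\mathsf M$ send the axis of $p$ into the plane of $q$. A shear at $p$, which fixes the axis, then makes $\mathsf M^{-1}$ send the axis of $q$ into the plane of $p$.

There are now bases $e_1,e_2,e_3$ at $p$ and $e_1',e_2',e_3'$ at $q$, with the first two vectors in the plane and the third on the axis, such that $\mathsf Me_1=e_3'$, $\mathsf Me_2=e_2'$ and $\mathsf Me_3=e_1'$. Indeed, take $e_2$ on the line of the plane of $p$ which $\mathsf M$ sends into the plane of $q$. Moving $w^\pm$ along their orbits by multiples of $r$ only rescales the $e_i'$ in these relations. One more use of Franks' lemma makes the transition affine near $w^-$.

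\emph{Step 2: the transition along $\beta$.} By transversality there are smooth coordinates $\Phi(t,y,z)$ near the arc, with $\Phi(t,0,0)=\beta(t)$, in which $W^s(p)$ is locally $\{z=0\}$ and $W^u(q)$ is locally $\{y=0\}$. For a large $m_0$, apply Lemma \ref{lem:straight} to $L_p$ and $F^{m_0}\Phi$. Apply it also to $L_q^{-1}$ and $F^{-m_0}\Phi$, with $y$ and $z$ interchanged. In both cases take $n$ divisible by $r$. The supports can be chosen to miss $\Orb(w)$ and the iterates $F^j\beta(J)$ with $|j|<m_0$.

The new map is still linear on small cylinders $U_p,U_q$ about $p,q$. Iterating further by multiples of $r$, we find $m$, $\ell$, and points $w^-=(0,0,z^-)\in U_p$ and $w^+=(0,0,z^+)\in U_q$, such that in the bases of Step 1
\begin{align}
F^m\Phi(t,y,z)&=(v_1+c_1t,\ v_2+c_2y,\ c_3z)\in U_p,\label{eq:in}\\
F^\ell(w^-+\xi)&=w^++(\xi_3,\xi_2,\xi_1)\in U_q,\label{eq:mid}\\
F^{-m}\Phi(t,y,z)&=(v_1'+d_1t,\ v_2'+d_2z,\ d_3y)\in U_q.\label{eq:out}
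\end{align}
These hold for $(t,y,z)$ near $J$ and $\xi$ near $0$, and all $c_i,d_i$ are nonzero.

\emph{Step 3: rescaling.} Let $(a,b)$ tend to infinity through multiples of a solution of \eqref{eq:res}, with $a$ and $b$ divisible by $r$. Put $n=2m+a+\ell+b$, and
\begin{gather*}
z_0=\frac{\sigma^{-a}z^-}{c_3},\qquad y_0=\frac{\nu^b(z^++\lambda^av_1)}{d_3},\\
k_1=\frac{\mu^b\sigma^ac_3}{d_1},\qquad k_2=\frac{\mu^b\lambda^ac_2}{d_2},\qquad k_3=\frac{\nu^b\lambda^ac_1}{d_3}.
\end{gather*}
By \eqref{eq:res}, $\kappa=k_1k_2k_3$ does not depend on $(a,b)$. On a fixed small ball about $w^+$, compose $F$ with the translation by
\[
\big(\mu^{-b}v_1',\ \ \mu^{-b}(v_2'+d_2z_0)-\lambda^a(v_2+c_2y_0),\ \ 0\big),
\]
cut off in a slightly larger ball. This vector tends to $0$, so the perturbation is small.

Follow the point $\Phi(t,y_0+y,z_0+z)$ through \eqref{eq:in}, then $L_p^a$, then \eqref{eq:mid} and the translation, then $L_q^b$, and finally the inverse of \eqref{eq:out}. A direct computation shows that it arrives at
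\[
\Phi(k_1z,\ y_0+k_3t,\ z_0+k_2y).
\]
So in the coordinates
\[
\Psi(x)=\Phi\big(x_1,\ y_0+x_3/(k_1k_2),\ z_0+x_2/k_1\big)
\]
the return after $n$ steps is $x\mapsto(x_2,x_3,\kappa x_1)$. It preserves orientation, so $\kappa>0$. Since $|k_1|$ and $|k_1k_2|=\kappa/|k_3|$ tend to infinity, $\Psi(x)\to\beta(x_1)$ uniformly on bounded subsets of $J\times\R^2$.

To justify this computation, let $x$ range over a bounded set with $x_1,x_2\in J$. The same formulas show that the two linear passages take place in $U_p$ and $U_q$. They also show that the $j$th point of the trajectory of $\Psi(x)$ is, uniformly, within $o(1)$ of
\begin{equation}\label{eq:track}
\begin{cases}
F^j\beta(x_1)&\text{for }0\le j\le m+a/2,\\
F^{j-m-a}(w^-)&\text{for }m+a/2<j<n-m-b/2,\\
F^{j-n}\beta(x_2)&\text{for }n-m-b/2\le j\le n.
\end{cases}
\end{equation}
The points of $\Orb(w)$ are isolated in $Y$. So a perturbation supported close to one of them is met only at the intended time.

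\emph{Step 4: inserting $H$.} Choose $\delta_0$ so that $|F^j\beta(t)-F^j\beta(0)|<\delta/2$ for all $j\in\Z$ and $t\in[-\delta_0,0]$. This is possible because the diameters of the arcs $F^j\beta(J)$ tend to $0$ as $|j|\to\infty$. Apply Lemma \ref{lem:henon} to $E,\kappa,\delta_0$; its output does not depend on $(a,b)$. Let $Z=J\times[-\rho,\rho]^2$ be a box containing the $X_i$ and the support of $\Theta(x)=(x_1,x_2,H(x))$.

Subdividing the linear isotopy from the identity to $\Theta$, write $\Theta=\Theta^{n_0-1}\cdots\Theta^0$, where the upper indices label the factors. Each factor is supported in $Z$, changes only $x_3$, and is as $C^1$-close to the identity as we wish. The number $n_0$ is fixed before $(a,b)$.

For $a-n_0\le j<a$, the map $\Psi_j=L_p^jF^m\Psi$ is affine, and $\Psi_j(Z)$ shrinks to the point $F^{j-a}(w^-)$. The three partial derivatives of $\Psi_j$ are parallel to $A_p^je_1$, $e_3$ and $A_p^je_2$, so their directions are uniformly independent. Their lengths are comparable to
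\[
\lambda^a,\qquad \mu^{-b},\qquad \lambda^{2a}\nu^b=\sigma^{-a}\mu^{-2b}
\]
respectively, where the equality is \eqref{eq:res}. The third is eventually much the smallest. A map which changes only $x_3$ therefore keeps its $C^1$-distance from the identity, up to a constant independent of $n_0$, when it is conjugated by $\Psi_j$.

Let $G$ be the map of Step 3, precomposed on the disjoint sets $\Psi_j(Z)$ with $\Psi_j\Theta^{j-a+n_0}\Psi_j^{-1}$. It is a small perturbation of $F$. The effect of these factors is to replace $x$ by $\Theta(x)$ during the passage near $p$. So \eqref{eq:track} remains valid, and
\[
G^n\Psi(x)=\Psi(\Gamma(x))\qquad\text{for }x\in Z\text{ with }x_2\in J.
\]

\emph{Step 5: conclusion.} Put $\Xi=\Psi\alpha_0$ and $k=Tn$. Then $G^k\Xi=\Xi E$. The set $\Xi(Q)$ is close to $\beta(J)$. If $n\nmid j$, then by \eqref{eq:track} the set $G^j\Xi(Q)$ is close to the compact set $Y\setminus\beta(J)$. If $j=in$ with $0<i<T$, it equals $\Psi(X_i)$. In both cases it misses $\Xi(Q)$, and the required disjointness follows.

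Choose $N\geq1$ so that, for $j>N$, the arcs $F^j\beta(J)$ and $F^{-j}\beta(J)$ are within $\delta/2$ of $p$ and $q$ respectively. For large $(a,b)$, assertion (1) follows from \eqref{eq:track} applied to $X_0$ and $X_{T-1}$. Assertion (2) follows from \eqref{eq:track} and the choices of $N$ and $\delta_0$, because $x_1\in(-\delta_0,0)$ on $X_i$ for $i\ne0$, and $x_2\in(-\delta_0,0)$ on $X_i$ for $i\ne T-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Until the final proofs we assume that $\dim M=3$. For each $\varphi\in\mathcal F$ and each rational $\eta\in(0,1/20)$, fix $E,B,B^+,\mathcal N$ as in Lemma \ref{lem:model}.

\begin{defn}\label{def:cell}
Let $c=(\chi,\pi,\varphi,\eta)$, where $\chi\colon Q\to M$ is a $C^1$ embedding and $\pi\ge1$ is an integer. Put $D=\chi(B)$, $D^+=\chi(B^+)$ and $h(x)=\chi^{-1}(x)_1$. We call $c$ a \emph{cell} of $f$ if $f^i(D)\cap D=\emptyset$ for $0<i<\pi$, and $\chi^{-1}f^\pi\chi|_{B^+}$ is defined and belongs to $\mathcal N$.

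A second cell $c'=(\chi',\pi',\varphi',\eta')$ of $f$, with associated $D',D'^+,h'$, is an \emph{$\eps$-successor} of $c$ if $D'^+\subseteq\Int D$, $\pi'=k\pi$ with $k\ge3$, $\eta'<\min(\eps,\eta/2)$, and for all $x,y\in D'$:
\begin{enumerate}
\item[(a)] $|h(x)-h'(x)|<\eta$;
\item[(b)] $|h(f^\pi x)-\varphi(h'(x))|<\eta$;
\item[(c)] $h(f^{j\pi}x)<\eta$ for $2\le j<k$;
\item[(d)] if $|h'(x)-h'(y)|\le4\eta'$, then $d(f^ix,f^iy)<\eps$ for $|i|\le\pi'/2$.
\end{enumerate}
\end{defn}

By compactness, all of these conditions are open in $f$, $\chi$ and $\chi'$.

\begin{lem}\label{lem:succ}
Let $c$ be a cell of $f$, let $\varphi'\in\mathcal F$ and let $\eps>0$. Arbitrarily close to $f$ there is a diffeomorphism $g$ for which $c$ is a cell with an $\eps$-successor whose function is $\varphi'$.
\end{lem}
\begin{proof}
Let $F=\chi^{-1}f^\pi\chi$. If $G$ is a perturbation of $F$ supported in $\Int B$, put $g=f\chi F^{-1}G\chi^{-1}$ on $D$ and $g=f$ elsewhere. Then $g$ is a perturbation of $f$ with return map $G$, and on any $G$-invariant subset of $B$ we have
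\begin{equation}\label{eq:lift}
g^{j\pi-i}\chi=f^{-i}\chi G^j\qquad(j\in\Z,\ 0\le i<\pi).
\end{equation}
In particular, we may assume that $F$ itself has a regular cycle as in Lemma \ref{lem:model}.

The maps $f^{-i}\chi F^j\beta$, for $j\in\Z$ and $0\le i<\pi$, are equicontinuous. Choose a rational $\eta'\in(0,\min(\eps,\eta/2))$ such that each of them varies by less than $\eps/2$ on intervals of length $4\eta'$. Apply Proposition \ref{prop:closing} to the map $E$ associated with $(\varphi',\eta')$, and with a small $\delta$. Let $g$ correspond to $G$, and put $\chi'=\chi\Xi$ and $\pi'=k\pi$. Then $c'$ is a cell of $g$ with return map $E$, and $\chi'(Q)\subseteq\Int D$.

Conditions (a) and (b) follow from Proposition \ref{prop:closing}\,(1) and the two strict inequalities in Lemma \ref{lem:model}. Since $\varphi(0)=0$, those inequalities also show that $\beta(0)$ and $F\beta(0)$ lie in $O$. So the union of $Y_0$ and the arcs $F^j\beta(J)$, $j\ne0,1$, is a compact subset of $O$. For $2\le j<k$ the set $G^j\Xi(Q)$ is within $\delta$ of this union, which gives (c).

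For (d), by \eqref{eq:lift} we need only consider $G^j\Xi$ with $|j|\le k/2+1<k-N$. This map is either $\delta$-close to $u\mapsto F^j\beta(u_1)$, or has image of diameter at most $2\delta$. So (d) holds when $\delta$ is small.
\end{proof}

From now on we consider only cells whose embedding lies in a fixed countable dense set. By openness, Lemma \ref{lem:succ} remains true for these. Let $\mathcal U$ be the set of diffeomorphisms which have a cell. It is open. It is also nonempty, since it contains a smooth map isotopic to the identity: take a copy of $E$ in a chart, extended by the identity.

There are countably many triples $(c,\varphi',\eps)$ with $\eps$ rational. For each of them, the maps for which $c$ has a successor as in Lemma \ref{lem:succ} form an open dense subset of the open set of maps having $c$ as a cell. Hence there is a residual set $\mathcal R\subseteq\mathcal U$ such that, for $f\in\mathcal R$, \emph{every cell has $\eps$-successors with every $\varphi'\in\mathcal F$ and every $\eps>0$.}

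\medskip

Fix $f\in\mathcal R$ and $S$, and take $\varphi_n$ and $\psi$ from Lemma \ref{lem:baire}. Starting from any cell $c_0$, choose cells $c_n=(\chi_n,\pi_n,\varphi_n,\eta_n)$ such that $c_{n+1}$ is an $\eps_{n+1}$-successor of $c_n$. We take $\eps_{n+1}\le2^{-n}$ so small that $\varphi_n$ varies by at most $2^{-n}$ on intervals of length $2\eps_{n+1}$. By (a),
\begin{equation}\label{eq:cauchy}
|h_l-h_n|\le2\eta_n\quad\text{on }D_l,\text{ for }l\ge n.
\end{equation}
Put
\[
R_n=\bigcup_{0\le i<\pi_n}f^i(D_n),\qquad R_n^+=\bigcup_{0\le i<\pi_n}f^{-i}(D_n^+).
\]
These compact sets are forward and backward invariant respectively, and $R_{n+1}^+\subseteq\Int R_n$ and $R_n\subseteq\Int R_n^+$. So
\[
C=\bigcap_nR_n=\bigcap_nR_n^+
\]
is invariant, and is an intersection of attractors both for $f$ and for $f^{-1}$. If $\w(x,f)$ meets $C$, then the orbit of $x$ enters every $R_n^+$, and so $x\in C$.

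Recording which of the sets $f^i(D_n)$ contain a point gives a factor map from $C$ onto the adding machine $\Omega=\varprojlim\Z/\pi_n\Z$. Write $C_\zeta$ for the fibre over $\zeta\in\Omega$, and regard $\Z$ as a subset of $\Omega$. Thus $C_0=\bigcap_nD_n$.

\begin{lem}\label{lem:fibres}
With this notation:
\begin{enumerate}
\item There is a homeomorphism $\gamma\colon I\to C_0$ such that, whenever $y_l\in D_{n_l}$ and $n_l\to\infty$, we have $y_l\to\gamma(t)$ if and only if $h_{n_l}(y_l)\to t$.
\item If $\zeta\notin\Z$, then $C_\zeta$ is a single point.
\item For each $t\in I$, $f^{\pi_n}\gamma(t)\to\gamma(\psi(t))$.
\item If points $y_l\in C\setminus C_0$ converge to $\gamma(t)$ with $t>0$, then for large $l$ we have $y_l=f^{\pi_{n_l}}\gamma(t_l)$, where $n_l\to\infty$ and $\varphi_{n_l}(t_l)\to t$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:cauchy}, the $h_n$ converge uniformly on $C_0$ to a continuous function $h_\infty$. If $h_\infty(x)=h_\infty(y)$, then $|h_n(x)-h_n(y)|\le4\eta_n$ for all $n$, so $x=y$ by (d). If $y_l\in D_{n_l}$ with $n_l\to\infty$ and $y_l\to y$, then $y\in C_0$, and $h_{n_l}(y_l)\to h_\infty(y)$ by \eqref{eq:cauchy}. Every $t\in I$ is within $\eta_n$ of $h_n(D_n)$, so $h_\infty$ is onto. Now take $\gamma=h_\infty^{-1}$; the stated equivalence follows by compactness.

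(3) By (b), \eqref{eq:cauchy} and the choice of $\eps_{n+1}$,
\begin{equation}\label{eq:return}
|h_n(f^{\pi_n}\gamma(t))-\varphi_n(t)|\le\eta_n+2^{-n}\qquad(t\in I).
\end{equation}
So (3) follows from (1).

For the other two parts we claim that
\begin{equation}\label{eq:root}
h_n(y)<\eta_n\quad\text{if }y\in C\cap(D_n\setminus D_{n+1})\text{ and }y\notin f^{\pi_n}(C_0).
\end{equation}
Any $y\in C\cap(D_n\setminus D_{n+1})$ can be written as $f^{j\pi_n}(y')$, with $y'\in C\cap D_{n+1}$ and $1\le j<\pi_{n+1}/\pi_n$. By (b) and (c), such a point always has $h_n(y)<1/3+\eta_n$, and it has $h_n(y)<\eta_n$ if $j\ge2$.

Suppose that $j=1$ and $y'\notin C_0$. Then $y'\in D_l\setminus D_{l+1}$ for some $l>n$. By the previous paragraph and \eqref{eq:cauchy},
\[
h_{n+1}(y')<1/3+3\eta_{n+1}<1/2.
\]
So $\varphi_n(h_{n+1}(y'))=0$, and (b) gives \eqref{eq:root}.

(2) Let $i_n\in(-\pi_n/2,\pi_n/2]$ be congruent to $\zeta$ modulo $\pi_n$. As $\zeta\notin\Z$, we have $i_{n+1}\ne i_n$ for infinitely many $n$. For such $n$, the set $f^{-i_n}(C_\zeta)$ lies in $D_n\setminus D_{n+1}$ and misses $f^{\pi_n}(C_0)$. By \eqref{eq:root} and (d), the diameter of $C_\zeta$ is at most $\eps_n$.

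(4) Each $C\cap D_n$ is a neighbourhood of $C_0$ in $C$. So for large $l$ we have $y_l\in D_{n_l}\setminus D_{n_l+1}$, with $n_l\to\infty$. By (1), $h_{n_l}(y_l)\to t>0$. Now apply \eqref{eq:root} and \eqref{eq:return}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Suppose first that $\dim M=3$, and keep the notation above. Let $K$ consist of $\Orb(\gamma(0))$ and the fibres $C_\zeta$ with $\zeta\notin\Z$. For $s\in I$ put
\[
A_s=K\cup\Orb(\gamma(s/3)).
\]
Each $A_s$ is an invariant proper subset of $C$, and $A_s\cap C_0=\{\gamma(0),\gamma(s/3)\}$. So $s\mapsto A_s$ is injective.

We claim that if $s_l\to s$, $y_l\in A_{s_l}$ and $y_l\to y$, then $y\in A_s$. We may assume that $y\notin K$, and then, after applying an iterate of $f$, that $y=\gamma(t)$ with $t>0$. If infinitely many $y_l$ were outside $C_0$, Lemma \ref{lem:fibres}\,(4) would give $t_l\in\{0,s_l/3\}$ with $\varphi_{n_l}(t_l)\to t$. This is impossible, as the $\varphi_n$ vanish on $[0,1/2]$. So $y_l=\gamma(s_l/3)$ for large $l$, and $y=\gamma(s/3)$, as claimed.

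It follows that each $A_s$ is compact and that $s\mapsto A_s$ is upper semicontinuous. It is plainly lower semicontinuous, and so it is continuous.

The compact set $K=A_0$ meets every fibre exactly once, so $f|_K$ is conjugate to the adding machine. Every nonempty compact invariant subset of $C$ projects onto $\Omega$. It therefore contains the one-point fibres, and hence their closure $K$. So $K$ is the only minimal set in $C$, and $C$ and all the $A_s$ are internally chain transitive. In particular $C$ is a quasi-attractor of $f$ and of $f^{-1}$.

Now suppose that $\w(x,f)$ meets $C$, so that $x\in C$. Then $\w(x,f)$ is the union of $K$ and the orbits of those points $\gamma(t)$, $t>0$, which it contains. The orbit of $x$ visits $C_0$ at most once. If it never does, then $\w(x,f)=K=A_0$ by Lemma \ref{lem:fibres}\,(4). If it visits $C_0$ at $\gamma(t_0)$, then parts (3) and (4) of that lemma give
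\[
\w(x,f)=K\cup\Orb\big(\gamma(\psi(t_0))\big)=A_{3\psi(t_0)}.
\]
Since $3\psi(I)=S$ and $0\in S$, this proves the theorem in dimension three.

Let $\dim M=d\ge4$. Write $\mathcal U_3,\mathcal R_3$ for the sets just constructed on the sphere $S^3$, and take a smooth $g\in\mathcal U_3$ isotopic to the identity. Embed $S^3\times\R^{d-3}$ in a chart of $M$. By isotopy extension there is $f_0\in\Diff^1(M)$ which equals $(x,y)\mapsto(g(x),\epsilon y)$ near $S^3\times\{0\}$. For small $\epsilon>0$, this sphere is normally hyperbolic and attracting.

By \cite[Theorem 4.1]{HPS}, every $f$ near $f_0$ has a unique nearby invariant sphere $\Sigma_f$. It is an attractor, it is the graph of a $C^1$ function on $S^3$ depending continuously on $f$, and every orbit converging to it is asymptotic to an orbit in it. Projection to $S^3$ turns $f|_{\Sigma_f}$ into a diffeomorphism $\bar f$ of $S^3$ which depends continuously on $f$. Let $\mathcal U$ be a small open neighbourhood of $f_0$ on which $\bar f\in\mathcal U_3$.

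The map $f\mapsto\bar f$ is also open. Indeed, a $C^1$ change of coordinates flattens $\Sigma_f$ to $S^3\times\{0\}$. A diffeomorphism of $S^3$ near the identity then extends, with a fixed cut-off, to a diffeomorphism of $M$ near the identity which preserves $\Sigma_f$, and we compose $f$ with this extension.

Preimages of residual sets under continuous open maps are residual. So $\mathcal R=\{f\in\mathcal U:\bar f\in\mathcal R_3\}$ is residual in $\mathcal U$. For $f\in\mathcal R$, take the sets $C$ and $A_s$ of $f|_{\Sigma_f}$. As $\Sigma_f$ is an attractor, $C$ is a quasi-attractor of $f$. An $\w$-limit set which meets $C$ therefore lies in $\Sigma_f$, and so it is the $\w$-limit set of a point of $\Sigma_f$. The conclusions for $f$ now follow from those for $\bar f$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:main}}]
Take a complete analytic set $S\subseteq I$ containing $0$. The continuous map $s\mapsto A_s$ reduces $S$ to the analytic set $\w_f$, which gives (1). For any $S$, the set $C$ differs from all the $A_s$, which gives (2). In particular $\w_f\ne\ICT_f$, and (3) follows from the equivalence in \cite{GM} recalled in Section \ref{intro}.
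\end{proof}

The following example shows that neither attraction nor the absence of domination is needed for the first part of the corollary.

\begin{eg}
Let $g\in\mathcal U_3$, and let $A$ be a hyperbolic automorphism of the torus $\mathbb T^2$, strong enough that $A\times g$ is partially hyperbolic. The sphere $\{0\}\times S^3$ is normally hyperbolic, of saddle type. The map $f\mapsto\bar f$ is again continuous and open near $A\times g$, and an orbit converging to $\Sigma_f$ is again asymptotic to an orbit in it. So for generic $f$ near $A\times g$ we still have $A_s\in\w_f$ if and only if $s\in S$, and $\w_f$ is not Borel.
\end{eg}

\begin{rem}\label{rem:universal}
A diffeomorphism of a $3$-manifold has \emph{universal dynamics} \cite{BD02} if every nonempty open set of orientation-preserving embeddings of a ball into its interior contains, up to smooth conjugacy, the return map of one of its periodic balls. The maps $E$ of Lemma \ref{lem:model} extend to such embeddings, so a diffeomorphism with universal dynamics has a cell. Thus Theorem \ref{thm:main} applies to generic members of the open sets studied in \cite{BD02}.
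\end{rem}

\begin{rem}
Our construction relies on the lack of domination in three central directions, and Lemma \ref{lem:straight} is special to the $C^1$ topology. We do not know whether $\w_f=\ICT_f$ for $C^1$-generic diffeomorphisms far from homoclinic tangencies, nor whether Corollary \ref{cor:main} has an analogue in the $C^r$ topology for $r\ge2$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BGOR} A. D. Barwell, C. Good, P. Oprocha and B. E. Raines, \emph{Characterizations of $\omega$-limit sets in topologically hyperbolic systems}, Discrete Contin. Dyn. Syst. \textbf{33} (2013); arXiv:1111.0765.

\bibitem{BBHS} A. Blokh, A. M. Bruckner, P. D. Humke and J. Sm\'\i tal, \emph{The space of $\omega$-limit sets of a continuous map of the interval}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1357--1372.

\bibitem{BCDG} C. Bonatti, S. Crovisier, L. J. D\'\i az and N. Gourmelon, \emph{Internal perturbations of homoclinic classes: non-domination, cycles, and self-replication}, Ergodic Theory Dynam. Systems \textbf{33} (2013); arXiv:1011.2935.

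\bibitem{BD96} C. Bonatti and L. J. D\'\i az, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. \textbf{143} (1996), 357--396.

\bibitem{BD02} C. Bonatti and L. J. D\'\i az, \emph{On maximal transitive sets of generic diffeomorphisms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{96} (2002), 171--197.

\bibitem{BS} C. Bonatti and K. Shinohara, \emph{Aperiodic chain recurrence classes of $C^1$-generic diffeomorphisms}, Invent. Math. \textbf{238} (2024).

\bibitem{Bowen} R. Bowen, \emph{$\omega$-limit sets for Axiom A diffeomorphisms}, J. Differential Equations \textbf{18} (1975), 333--339.

\bibitem{Cro} S. Crovisier, \emph{Periodic orbits and chain-transitive sets of $C^1$-diffeomorphisms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{104} (2006), 87--141.

\bibitem{Fra} J. Franks, \emph{Necessary conditions for stability of diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{158} (1971), 301--308.

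\bibitem{GM} C. Good and J. Meddaugh, \emph{Orbital shadowing, internal chain transitivity and $\omega$-limit sets}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 143--154.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{HSZ} M. W. Hirsch, H. L. Smith and X.-Q. Zhao, \emph{Chain transitivity, attractivity, and strong repellors for semidynamical systems}, J. Dynam. Differential Equations \textbf{13} (2001), 107--131.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{MR} J. Meddaugh and B. E. Raines, \emph{Shadowing and internal chain transitivity}, Fund. Math. \textbf{222} (2013), 279--287.

\bibitem{Pal} R. S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.

\bibitem{Shi} K. Shinohara, \emph{Research announcement: Smale's density conjecture for closed surfaces}, arXiv:2612.38885.

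\bibitem{Tur} D. Turaev, \emph{Maps close to identity and universal maps in the Newhouse domain}, Comm. Math. Phys. \textbf{335} (2015), 1235--1277.

\end{thebibliography}

\end{document}
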